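\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ad}{ad}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title[Complex structures on $2$-step nilpotent Lie algebras]{Complex structures on $8$-dimensional $2$-step nilpotent Lie algebras: a proof without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barberis, Moroianu and Tolcachier proved that exactly three $8$-dimensional $2$-step nilpotent real Lie algebras have no complex structure, and that there are decomposable and indecomposable $2$-step nilpotent Lie algebras without complex structures in every even dimension $\geq10$. We give a short, self-contained proof of this theorem by linear algebra, which uses no classification of Lie algebras. The three exceptions arise as the three Jordan types of a real $3\times3$ matrix with real eigenvalues and $1$-dimensional eigenspaces, and a single dimension count excludes all of them.
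\end{abstract}

\maketitle

\section{Introduction}

An invariant complex structure on a nilmanifold is determined by a complex structure on the corresponding nilpotent Lie algebra, so one would like to know which nilpotent Lie algebras carry one. Salamon \cite{Sal} answered this question in dimension $6$, and his list contains every $2$-step nilpotent Lie algebra of that dimension. Barberis \cite{Bar} described the structure of $2$-step nilpotent Lie algebras with a complex structure in arbitrary dimension.

Recently, Barberis, Moroianu and Tolcachier \cite{BMT} found even-dimensional $2$-step nilpotent Lie algebras with no complex structure. To pass from dimension $8$ to higher dimensions they use the following construction. Given a Lie algebra $\h$ with center $\z(\h)$, a real plane $\fa$ and $\varphi\in\Lambda^2\fa^*\otimes\z(\h)$, let $\fa\oplus_\varphi\h$ be the space $\fa\oplus\h$ with the bracket that extends the one of $\h$, equals $\varphi$ on $\fa$, and satisfies $[\fa,\h]=0$.

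\begin{thmintro}[\cite{BMT}]\label{thmA}
If $\dim\h$ is even, then $\fa\oplus_\varphi\h$ has a complex structure exactly when $\h$ has one.
\end{thmintro}

Their main result is the next one. A Lie algebra is described by the differentials $(de^1,\ldots,de^8)$ of a basis of its dual, and $e^{jk}=e^j\wedge e^k$.

\begin{thmintro}[\cite{BMT}]\label{thmB}
Up to isomorphism, the $8$-dimensional $2$-step nilpotent real Lie algebras with no complex structure are precisely
\begin{align*}
\n^5_{8,3}&=(0,0,0,0,0,e^{13},e^{24},e^{15}+e^{25}),\\
\n^6_{8,3}&=(0,0,0,0,0,e^{24},e^{15}+e^{23},e^{13}),\\
\n^7_{8,3}&=(0,0,0,0,0,e^{15}+e^{24},e^{14}+e^{23},e^{13}).
\end{align*}
In each even dimension $\geq10$ there are a decomposable and an indecomposable $2$-step nilpotent Lie algebra with no complex structure.
\end{thmintro}

The proof in \cite{BMT} starts from the list of all $43$ isomorphism classes, which rests on the computer-assisted classification of Borovoi, Dina and de Graaf \cite{BDG} and on Gong's classification in dimension $7$ \cite{Gong}. Seven classes are settled by \cite{Sal}, and $33$ by tables of explicit complex structures. The last three are excluded by four lemmas on decomposable exact $2$-forms, obtained with the help of a Hermitian metric.

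In this note we prove both theorems without these ingredients. We reduce the existence of a complex structure to that of a subspace with two simple properties, which we call \emph{admissible} and which makes sense in odd dimensions too. We then construct admissible subspaces directly. The construction fails only for one family of Lie algebras, attached to certain $3\times3$ matrices, and this family consists of the three exceptions. One step of the argument gives the following result, which was obtained in \cite{BMT} for Lie algebras with $2$-dimensional center from the normal forms of pencils.

\begin{thmintro}\label{thmC}
An even-dimensional $2$-step nilpotent Lie algebra whose commutator ideal has dimension at most $2$ has a complex structure.
\end{thmintro}

Two classical ideas enter in Lemma \ref{lem:pf}, where we prove what we need of them. One is the parametrization of the kernels of a net of $2$-forms in five variables by Pfaffians, which goes back to Castelnuovo \cite{Cas}. The other is that the kernels of the generic members of a pencil of $2$-forms span an isotropic subspace, a fact familiar from the argument shift method (see \cite{BZ} and \cite[Appendix A]{PY}). We do not revisit the results of \cite{BMT} on abelian complex structures.

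\medskip
The paper is organized as follows. Section \ref{sec:prelim} introduces admissible subspaces, and Section \ref{sec:ext} contains the proof of Theorem \ref{thmA}. In Section \ref{sec:constr} we construct admissible subspaces and obtain Theorem \ref{thmC}. In Section \ref{sec:non} we treat the exceptional family and the higher dimensions, which completes the proof of Theorem \ref{thmB}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complex subspaces and conjugation}
Let $V$ be a finite-dimensional real vector space with complexification $V_\C$. Subspaces and spans in $V_\C$ are understood over $\C$. For a subspace $S\subset V_\C$, both $S+\bar S$ and $S\cap\bar S=(S\cap V)_\C$ are complexifications of subspaces of $V$.

We call $v\in V_\C$ \emph{oblique} if $v$ and $\bar v$ are linearly independent, that is, if $v$ is not a complex multiple of a real vector. Note that
\begin{equation}\label{eq:obl}
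\dim(S+\bar S)\geq2\quad\Longrightarrow\quad S\text{ contains an oblique vector.}
\end{equation}
Otherwise $S$ would be spanned by real vectors. Then $S=\bar S$ would contain two independent real vectors $a,b$, and hence the oblique vector $a+ib$.

\begin{lem}\label{lem:between}
Let $\dim V$ be even, and let $S\subset M\subset V_\C$ be subspaces with $S\cap\bar S=0$ and $M+\bar M=V_\C$. Then there is a subspace $L$ with $S\subset L\subset M$ and $L\oplus\bar L=V_\C$.
\end{lem}

\begin{proof}
Take $L$ maximal with $S\subset L\subset M$ and $L\cap\bar L=0$. The quotient $V_\C/(L\oplus\bar L)$ has even dimension and is spanned by the image of $M$ and its conjugate. If it were non-zero, by \eqref{eq:obl} some $v\in M$ would have oblique image in it, and $L+\C v$ would contradict maximality.
\end{proof}

\subsection{Complex structures and admissible subspaces}
A complex structure on a real Lie algebra $\g$ is an endomorphism $J$ with $J^2=-\mathrm{Id}$ and zero Nijenhuis tensor. As usual, we identify $J$ with its $i$-eigenspace. Thus a complex structure is a complex subalgebra $\q\subset\g_\C$ with $\q\oplus\bar\q=\g_\C$.

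Throughout, $\n$ is a $2$-step nilpotent real Lie algebra with center $\z$ and commutator ideal $\n'$, so $0\neq\n'\subset\z$.

\begin{defi}
A subspace $M\subset\n_\C$ is \emph{admissible} if
\[
M+\bar M+\z_\C=\n_\C\qquad\text{and}\qquad[M,M]\cap\n=0.
\]
\end{defi}

The second condition holds, for example, if $[M,M]\subset\C z$ with $z$ oblique.

\begin{prop}\label{prop:crit}
If $\dim\n$ is even, then $\n$ has a complex structure if and only if it has an admissible subspace.
\end{prop}

\begin{proof}
A complex structure $\q$ is admissible. Conversely, if $M$ is admissible, Lemma \ref{lem:between} gives $\q$ with $[M,M]\subset\q\subset M+\z_\C$ and $\q\oplus\bar\q=\n_\C$. Then $[\q,\q]\subset[M,M]\subset\q$.
\end{proof}

\section{Complex structures on the extensions $\fa\oplus_\varphi\h$}\label{sec:ext}

The subspace $S$ below corresponds to the subspace $\h\cap J\h$ used in \cite[Section 3]{BMT}. Lemma \ref{lem:between} replaces the case analysis made there.

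\begin{proof}[Proof of Theorem \ref{thmA}]
If $\q$ is a complex structure on $\h$ and $a\in\fa_\C$ is oblique, then $\C a\oplus\q$ is a complex structure on $\fa\oplus_\varphi\h$.

Conversely, let $\dim\h=2n$ and let $\q$ be a complex structure on $\fa\oplus_\varphi\h$, so that $\dim\q=n+1$. Put $S:=\q\cap\h_\C$, and let $M$ be the projection of $\q$ to $\h_\C$ along $\fa_\C$. Since $\h$ is an ideal and commutes with $\fa$, we have $[M,S]=[\q,S]\subset S$. Lemma \ref{lem:between} gives $L$ with $S\subset L\subset M$ and $L\oplus\bar L=\h_\C$. As $\dim L=n$ and $\dim S\geq n-1$, we get $[L,L]=[L,S]\subset S\subset L$.
\end{proof}

\section{Construction of admissible subspaces}\label{sec:constr}

\subsection{Small commutator ideal or large center}
In this subsection $\dim\n$ is arbitrary, and may be odd.

\begin{prop}\label{prop:two}
If $\dim\n'\leq2$, then $\n$ has an admissible subspace.
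\end{prop}

\begin{proof}
Choose a linear form $\ell:\n'_\C\to\C$ which is injective on $\n'$. Let $\omega:=\ell([\cdot,\cdot])$, a $2$-form on $\n_\C$, and let $K$ be its kernel. Every $\omega$-isotropic subspace $M$ satisfies $[M,M]\cap\n=0$. Among the isotropic subspaces of the largest dimension, $d=\frac12(\dim\n+\dim K)$, choose $M$ so that $R:=M\cap\n$ has least dimension. It suffices to show that $M+\bar M=\n_\C$.

Suppose not. Then $\dim R_\C=2d-\dim(M+\bar M)>\dim K$, so there is $x\in R\setminus K$. Since $\n$ is not a union of two proper subspaces, there is $u\in\n$ with $\omega(x,u)\neq0$ and $u\notin M+\bar M$. Put $M_0:=\{m\in M\mid\omega(m,u)=0\}$. Then $M=M_0\oplus\C x$, and
\[
M_1:=M_0\oplus\C(x+iu)
\]
is also isotropic of dimension $d$. Suppose that $m+c(x+iu)$ is real, where $m\in M_0$ and $c\in\C$. Subtracting its conjugate gives $(c+\bar c)u\in M+\bar M$. Hence $c\in i\R$, so $icu$ is real and $m+cx\in R$. The isomorphism $M_1\to M$, $m+c(x+iu)\mapsto m+cx$, therefore maps $M_1\cap\n$ onto a subspace of $R$ which does not contain $x$. This contradicts the choice of $M$.
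\end{proof}

Together with Proposition \ref{prop:crit}, this proves Theorem \ref{thmC}.

\begin{prop}\label{prop:four}
If $\dim\n'\geq2$ and $\dim\n/\z\leq4$, then $\n$ has an admissible subspace.
\end{prop}

\begin{proof}
Consider two conditions on $(x_1,y_1,x_2,y_2)\in\n_\C^4$: the four vectors span $\n_\C$ modulo $\z_\C$, and $[x_1,y_1]$, $[x_2,y_2]$ are linearly independent. Each defines a non-empty Zariski open set. The quadruples $(x,y,\bar x,\bar y)$ make up a real form of $\n_\C^4$, which is Zariski dense, so one of them satisfies both conditions. Then $[x,y]$ is oblique and $\Span(x,y)$ is admissible.
\end{proof}

\subsection{The remaining case in dimension $8$}
An $8$-dimensional $\n$ not covered by Propositions \ref{prop:two} and \ref{prop:four} has $\dim\n'\geq3$ and $\dim\z\leq3$. In the next three lemmas we therefore assume that
\[
\n=V\oplus\z,\qquad\dim V=5,\qquad\z=\n',\qquad\dim\z=3.
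\]

\begin{lem}\label{lem:pf}
Either $\n$ has an admissible subspace, or one of the following holds:
\begin{enumerate}
\item[(a)] $V=U\oplus\R y\oplus\R t$, where $\dim U=3$, $[y,U]=0$ and the bracket $\Lambda^2U\to\z$ is bijective;
\item[(b)] $V$ contains a $3$-dimensional subspace $B$ with $[B,B]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\zeta\in\z_\C^*$ let $\omega_\zeta:=\zeta([\cdot,\cdot])\in\Lambda^2V_\C^*$. Identify $\Lambda^5V^*$ with $\R$ and define the Pfaffian vector $p(\zeta)\in V_\C$ by
\[
\eta(p(\zeta))=\eta\wedge\omega_\zeta\wedge\omega_\zeta,\qquad\forall\eta\in V_\C^*.
\]
The map $p$ is homogeneous quadratic with real coefficients. Also $p(\zeta)\in\ker\omega_\zeta$, because $3(x\lrcorner\,\omega_\zeta)\wedge\omega_\zeta^2=x\lrcorner\,\omega_\zeta^3=0$ for all $x\in V_\C$.

The space $S^2\z$ of real quadratic forms on $\z^*$ has dimension $6$, and it is spanned by the forms $a^2+b^2$ with $a,b\in\z$ independent. The forms $\eta\circ p$ with $\eta\in V^*$ make up a subspace of dimension at most $5$. Hence there is an oblique $z=a+ib\in\z_\C$ such that $z\bar z=a^2+b^2$ is not in this subspace. Put
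\[
M:=\Span\{p(\zeta)\mid\zeta\in\z_\C^*,\ \zeta(z)=0\}.
\]
Let $\zeta_1,\zeta_2$ vanish on $z$. If they are dependent, then $[p(\zeta_1),p(\zeta_2)]=0$. Otherwise this bracket lies in $\ker\zeta_1\cap\ker\zeta_2=\C z$, since $p(\zeta_j)\in\ker\omega_{\zeta_j}$. Thus $[M,M]\subset\C z$.

If $M$ is not admissible, then some non-zero $\eta\in V^*$ vanishes on $M+\bar M$. The quadratic form $\eta\circ p$ is then divisible by $z$ and, being real, by $\bar z$. So it is a real multiple of $z\bar z$, and it is zero by the choice of $z$. This means that, on the $4$-dimensional space $H:=\ker\eta\subset V$, every element of
\[
P:=\{\omega_\zeta|_H\mid\zeta\in\z^*\}
\]
has square zero. Hence the non-zero elements of $P$ are decomposable and, by polarization, the planes in $H^*$ which they define meet pairwise non-trivially.

If all elements of $P$ are divisible by one non-zero $\alpha\in H^*$, then (b) holds with $B=\ker\alpha$. Otherwise $P$ contains two independent forms $\alpha\wedge\beta$ and $\alpha\wedge\gamma$, and a third form not divisible by $\alpha$. The plane of the third meets the other two planes in distinct lines, so it lies in $E:=\Span(\alpha,\beta,\gamma)$. As $\dim P\leq3$, we get $P=\Lambda^2E$. Then (a) holds, with $\R y\subset H$ the annihilator of $E$, with $U$ a complement of $\R y$ in $H$, and with any $t\in V\setminus H$.
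\end{proof}

\begin{lem}\label{lem:a}
In case \textup{(a)}, $\n$ has an admissible subspace.
\end{lem}

\begin{proof}
Identify $\z$ with $\Lambda^2U$ by the bracket. Since $y\notin\z$, we have $c:=[t,y]\neq0$. One linear and one quadratic homogeneous equation on $\C^3$ have a common non-zero solution, so there is $u\in U_\C\setminus\{0\}$ with
\[
u\wedge c=0,\qquad u\wedge[t,u]=0.
\]
The plane $F:=u\wedge U_\C=\{\sigma\in\Lambda^2U_\C\mid u\wedge\sigma=0\}$ contains an oblique vector $z=u\wedge v$ by \eqref{eq:obl}. As $c\in F$ is real, $F=\Span(c,z)$.

Choose $w\in U_\C$ with $u\wedge w\wedge v=-u\wedge[t,v]$ and put $s:=t+w$. Then $[s,u],[s,v]\in F$ and $[s,y]=c$. Adding suitable multiples of $y$ to $u$ and $v$, we obtain $u_1$ and $v_1$ with $[s,u_1],[s,v_1]\in\C z$ and $[u_1,v_1]=z$. Hence, for every $\rho\in\C$,
\[
M_\rho:=\Span(u_1,v_1,s+\rho y)\qquad\text{satisfies}\qquad[M_\rho,M_\rho]=\C z.
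\]

Since $u\wedge v$ is oblique, $u,v,\bar u,\bar v$ span $U_\C$. So $N:=\Span(u_1,v_1,\bar u_1,\bar v_1)$ satisfies $N+\C y=U_\C\oplus\C y$. The space $M_\rho+\overline{M_\rho}$ contains $N$ and the vector $w-\bar w+(\rho-\bar\rho)y$. For at least one of the values $\rho=0$ and $\rho=i$, these together span $U_\C\oplus\C y$. For that value $M_\rho+\overline{M_\rho}$ also contains $t$, so $M_\rho$ is admissible.
\end{proof}

Case (b) leads to the following family.

\begin{defi}
Let $T$ be an endomorphism of a $3$-dimensional real vector space $B$. Let $v\mapsto\hat v$ be an isomorphism of $B$ onto a second copy $\hat B$, and let $A$ be a plane with basis $e,f$. We denote by $\n_T$ the Lie algebra $A\oplus B\oplus\hat B$ in which $A$ and $B$ are abelian, $\hat B$ is central, and
\[
[e,v]=\hat v,\qquad[f,v]=\widehat{Tv},\qquad\forall v\in B.
\]
We call $T$ \emph{exceptional} if it has no oblique eigenvector in $B_\C$. By \eqref{eq:obl}, this means that all eigenvalues of $T$ are real and all eigenspaces are lines.
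\end{defi}

\begin{lem}\label{lem:b}
In case \textup{(b)}, either $\n$ has an admissible subspace or $\n\simeq\n_T$ with $T$ exceptional.
\end{lem}

\begin{proof}
Write $V=A\oplus B$, and consider the maps $\ad_a:B_\C\to\z_\C$ for $a\in A_\C$. Their determinant, in fixed bases, is a polynomial in $a$.

\medskip
{\bf Case 1.} Suppose that this polynomial is zero. Let $e,f$ be a basis of $A$, put $a:=e+if$, and choose a non-zero $v\in B_\C$ with $[a,v]=0$. The sum of $[a,B_\C]$ and its conjugate is $[A,B]_\C$. It has dimension at least $2$, because $\z=[A,B]+\R[e,f]$. By \eqref{eq:obl}, $[a,u]$ is oblique for some $u\in B_\C$, hence for all $u$ outside a proper real algebraic subset. Likewise, $u,\bar u,v$ span $B_\C$ for all $u$ outside such a subset. For $u$ with both properties, $M:=\Span(a,u,v)$ satisfies $M+\bar M=V_\C$ and $[M,M]=\C[a,u]$, so it is admissible.

\medskip
{\bf Case 2.} Otherwise, $A$ has a basis $e,f$ such that $\ad_e:B\to\z$ is bijective. After adding an element of $B$ to $f$ we have $[e,f]=0$. Thus $\n\simeq\n_T$, with $\hat v=[e,v]$ and $T=(\ad_e|_B)^{-1}\circ\ad_f|_B$. Suppose that $T$ has an oblique eigenvector $v$. Choose $w\in B$ such that $v,\bar v,w$ span $B_\C$, and put
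\[
M:=\Span(e+iw,\,f+iTw,\,v).
\]
The first two generators commute, so $[M,M]=\C\hat v$. The space $M+\bar M$ contains $v,\bar v,w,e$, and therefore also $f$. Hence $M$ is admissible.
\end{proof}

The results of this section and Proposition \ref{prop:crit} give the following.

\begin{prop}\label{prop:exist}
An $8$-dimensional $2$-step nilpotent Lie algebra with no complex structure is isomorphic to $\n_T$ for some exceptional $T$.\qed
\end{prop}

\section{Non-existence of complex structures}\label{sec:non}

\subsection{The obstruction in dimension $8$}

\begin{prop}\label{prop:obst}
If $T$ is exceptional, then $\n_T$ has no complex structure.
\end{prop}

\begin{proof}
Suppose that $\q$ is one. Let $E$ be the projection of $\q$ to $A_\C$, let $U$ be the projection of $\q\cap(B\oplus\hat B)_\C$ to $B_\C$, and let $W:=\q\cap\hat B_\C$. Since $\q$ is a $4$-dimensional subalgebra, $B$ is abelian and $\hat B$ is central,
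\[
\dim E+\dim U+\dim W=4,\qquad[E,U]\subset W.
\]
From $W\cap\bar W=0$ we get $\dim W\leq1$. From $E+\bar E=A_\C$ and \eqref{eq:obl} we get that $E$ contains a vector $f-\tau e$ with $\tau\notin\R$. As $T-\tau$ is invertible, $\ad_{f-\tau e}$ maps $U$ injectively into $W$, so $\dim U\leq1$.

It follows that $E=A_\C$, and that $U=\C v$ and $W$ are lines. Now $W$ contains $[e,v]=\hat v$ and $[f,v]=\widehat{Tv}$, so $v$ is an eigenvector of $T$. It is oblique because $W\cap\bar W=0$, a contradiction.
\end{proof}

\subsection{The three exceptional algebras}
Let $\alpha,\beta$ be the basis of $A^*$ dual to $e,f$, and write $\theta_\lambda:=\alpha+\lambda\beta$. The differential of $\n_T$ vanishes on $A^*\oplus B^*$ and maps $\hat B^*$ isomorphically onto
\[
P_T:=\{\alpha\wedge\xi+\beta\wedge T^*\xi\mid\xi\in B^*\}.
\]
The map $T$ is exceptional exactly when $T^*$ has real eigenvalues and one Jordan block for each. This leaves three possibilities for $(T^*e^3,T^*e^4,T^*e^5)$ in a suitable basis $e^3,e^4,e^5$ of $B^*$. Below, $\lambda,\mu,\nu$ are distinct real numbers, and in each case we choose a basis $e^1,e^2$ of $A^*$.
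\begin{itemize}
\item For $(\lambda e^3,\ \mu e^4,\ \nu e^5)$, write $\theta_\nu=e^1+e^2$ with $e^1,e^2$ non-zero multiples of $\theta_\lambda,\theta_\mu$. Then $P_T=\Span(e^{13},\,e^{24},\,e^{15}+e^{25})$.
\item For $(\lambda e^3,\ \mu e^4,\ \lambda e^5+(\mu-\lambda)e^3)$, take $e^1=\theta_\lambda$ and $e^2=\theta_\mu$. Then $P_T=\Span(e^{13},\,e^{24},\,e^{15}+e^{23}-e^{13})$.
\item For $(\lambda e^3,\ \lambda e^4+e^3,\ \lambda e^5+e^4)$, take $e^1=\theta_\lambda$ and $e^2=\beta$. Then $P_T=\Span(e^{13},\,e^{14}+e^{23},\,e^{15}+e^{24})$.
\end{itemize}
With a suitable basis $e^6,e^7,e^8$ of $\hat B^*$ we obtain the structure equations of $\n^5_{8,3}$, $\n^6_{8,3}$ and $\n^7_{8,3}$, respectively. By Propositions \ref{prop:exist} and \ref{prop:obst}, this proves the first assertion of Theorem \ref{thmB}.

\subsection{Higher dimensions}
Let $T$ be exceptional and $m\geq1$. Starting from $\n_T$, apply the construction $\h\mapsto\fa\oplus_\varphi\h$ a total of $m$ times. By Theorem \ref{thmA}, the resulting Lie algebra $\g$, of dimension $8+2m$, has no complex structure. If $\varphi=0$ at each step, then $\g=\R^{2m}\oplus\n_T$ is $2$-step nilpotent and decomposable.

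Now take $\varphi\neq0$ at each step. The center and the commutator ideal then both remain equal to $\hat B$, so $\g$ is $2$-step nilpotent. Suppose that $\g=\g_1\oplus\g_2$ with non-zero ideals $\g_j$. From $\g'=\z(\g)$ we get $\g_j'=\z(\g_j)\neq0$. Since $\dim\g_1'+\dim\g_2'=3$, each $\g_j$ has an admissible subspace $M_j$ by Proposition \ref{prop:two}. Then $M_1\oplus M_2$ is admissible for $\g$, which contradicts Proposition \ref{prop:crit}. Hence $\g$ is indecomposable, and Theorem \ref{thmB} is proved.\qed

\end{document}
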